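\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{phoenician}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\resh}{\text{\normalfont\textphnc{r}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\otp}{\mathrm{otp}}

\title{A short proof of coherence for higher walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{walks on ordinals, coherence, square principles, cohomology}
\subjclass[2020]{03E05, 03E10}

\begin{document}

\begin{abstract}
Lambie-Hanson and Marun proved that the higher rho-function attached to a
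coherent $n$-$C$-sequence is coherent modulo locally semi-constant functions.
We give a short, self-contained proof that treats all $n\geq 1$ at once. It
replaces their comparison of several walks by the cone identity for
coboundaries and an induction along a single walk. We also include a proof of
their companion theorem on nontriviality.
\end{abstract}

\maketitle

\section{Introduction}

Todorcevic's \emph{walks on ordinals} \cite{Tod87,Tod07} turn a $C$-sequence
$\langle C_\gamma\mid\gamma<\lambda\rangle$ into functions on pairs of
ordinals. A basic example is the number of steps $\rho_2$, given by
$\rho_2(\xi,\xi)=0$ and
\[
  \rho_2(\xi,\gamma)=1+\rho_2(\xi,\min(C_\gamma\setminus\xi))
  \qquad(\xi<\gamma).
\]
When the $C$-sequence is coherent, so is $\rho_2$: if
$\alpha\leq\beta<\gamma$ and $\alpha$ is a limit ordinal, then
$\rho_2(\xi,\gamma)-\rho_2(\xi,\beta)$ is constant for large $\xi<\alpha$.
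One way to see this is to compare both terms with a third. Put
$\eta_\xi=\min(C_\alpha\setminus\xi)$. For each $\gamma\geq\alpha$, the walk
from $\gamma$ to a large $\xi<\alpha$ reaches $\eta_\xi$ after a number of
steps that does not depend on $\xi$. Thus
\begin{equation}\label{eq:classical}
  \rho_2(\xi,\gamma)-\rho_2(\xi,\eta_\xi)
  \quad\text{is constant for large }\xi<\alpha,
\end{equation}
and coherence follows by subtracting two instances of \eqref{eq:classical}.
We show in this paper that the same plan works in every dimension.

Higher-dimensional walks were extracted by Bergfalk \cite{Ber21,Ber24} from a
theorem of Mitchell \cite{Mit72}. An $n$-dimensional walk is a finite signed
tree, guided by a system of nested clubs called an $n$-$C$-sequence, and the
signed count of its nodes is a function $\rho_2^n$ generalizing $\rho_2$.
Bergfalk \cite[Theorem 7.2]{Ber24} proved that $\rho_2^n$ is coherent for
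order-type-minimal sequences on $\omega_n$ and, when $n\leq 2$, under
square-like hypotheses on larger cardinals. Lambie-Hanson and Marun \cite{LM}
then found a notion of coherence for $n$-$C$-sequences that suffices for all
$n$. Their result applies to a finer function $\resh_n$ (``resh''), which
takes values in a free abelian group and has $\rho_2^n$ as a homomorphic
image. We write $\Phi(\resh_n)$ for the family of its fibers
$\resh_n(\cdot,\vec\gamma)$, and we keep the lettering of the theorems in
\cite{LM}.

\begin{thmb}[Lambie-Hanson and Marun]
For every $n\geq1$ and every coherent $n$-$C$-sequence on an ordinal
$\lambda$, the associated family $\Phi(\resh_n)$ is coherent modulo locally
semi-constant functions.
\end{thmb}

In other words, for $\vec\beta\in[\lambda]^{n+1}$ and limit
$\alpha\leq\beta_0$, the alternating sum
\[
  d_\xi(\vec\beta)=\sum_{i\leq n}(-1)^i\resh_n(\xi,\vec\beta^i)
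\]
over the faces of $\vec\beta$ is constant for large $\xi<\alpha$. The proof in
\cite[\S4]{LM}, the only earlier one that we know of, compares the $n+1$ walks
from these faces to $\xi$ with the corresponding walks to $\alpha$. It starts
from Bergfalk's lemmas on end-extension of walks and on the pairing of their
terminal nodes \cite[Lemmas 7.7 and 7.12]{Ber24}. It then describes the walks
below the ``bad'' nodes, where a club accumulates at $\alpha$, and handles the
subtrees that fail to cancel by showing that they simulate
$(n-2)$-dimensional walks.

None of these steps is needed here. We prove the direct analogue of
\eqref{eq:classical}: for a suitable choice of $\eta_\xi\in[\xi,\alpha]$,
\begin{equation}\label{eq:higher}
  d_\xi(\eta_\xi,\vec\gamma)\quad\text{is constant for large }\xi<\alpha.
\end{equation}
This statement concerns one $n$-tuple $\vec\gamma$, so it can be proved by
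induction on the walk from $(\alpha,\vec\gamma)$, and the induction looks only
at the first step of that walk. Theorem~B then follows from the cone identity
$d_\xi(\vec\beta)=\sum_i(-1)^id_\xi(\eta_\xi,\vec\beta^i)$.

The cone identity is standard, being the usual reason that a simplex is
acyclic. The idea of reading a step of a walk as a relation among the faces of
a simplex is Bergfalk's, and the tuples that we call expansions are
essentially those from which he builds bases in \cite{Ber21}. The ordinals
$\min(C_\alpha\setminus\xi)$ already occur in the analysis of bad nodes in
\cite{LM}. What we add is their use as the vertex of a cone, with
\eqref{eq:higher} as the inductive statement.

Sections \ref{sec:prelim} and \ref{sec:squares} fix the definitions, and
Theorem~B is proved in Section \ref{sec:walks}. Coherent families represent
\v{C}ech cohomology classes of $\lambda$ (see \cite{BL} and
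\cite[Theorem 3.2]{Ber24}), and a second theorem from \cite{LM} gives a
condition under which the class of $\Phi(\resh_n)$ is nonzero.

\begin{thmc}[Lambie-Hanson and Marun]
For every $n\geq1$ and every strongly nontrivial coherent $n$-$C$-sequence on
a regular uncountable cardinal, the associated family $\Phi(\resh_n)$ is
nontrivial modulo locally semi-constant functions.
\end{thmc}

For completeness we prove this in Section \ref{sec:nontriv}. The inductive
step there is that of \cite[\S5]{LM}; in the base case we argue directly, in
place of an appeal to \cite[Theorem 6.3.2]{Tod07}. We do not revisit the
results of \cite{LM} on the existence and consistent failure of higher square
sequences, among them its Theorem~A.

\subsection{Notation and conventions}
Throughout, $n$ is a positive integer. Members of $[A]^n$, for $A$ a set of
ordinals, are written as increasing tuples
$\vec\gamma=(\gamma_0,\dots,\gamma_{n-1})$, and $\vec\gamma^i$ is the result
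of deleting $\gamma_i$. Concatenation is indicated by commas or, in
subscripts, by juxtaposition. As ordinals are sets of ordinals,
$A\setminus\xi=\{\beta\in A\mid\beta\geq\xi\}$. We write $\acc(A)$ for the set
of nonzero $\alpha\in A$ with $\sup(A\cap\alpha)=\alpha$. Limit ordinals are
nonzero. A statement holds \emph{for large $\xi<\alpha$} if it holds on a
nonempty final segment of $\alpha$. The generator of $\bigoplus_J\Z$ indexed
by $e\in J$ is $\lfloor e\rfloor$.

The letter $D$ denotes a set of ordinals that is closed in its supremum. Its
increasing enumeration is continuous, and carries each notion defined below
between $\otp(D)$ and $D$. In proofs we may therefore assume that $D$ is an
ordinal.

\section{Preliminaries on coherence and triviality}\label{sec:prelim}

Let $H$ be an abelian group. The following terminology is that of
\cite[\S2]{LM}.

\begin{definition}
Let $\gamma\in D$. A function $D\cap\gamma\to H$ is \emph{locally
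semi-constant} if it is constant on a nonempty final segment of $D\cap\alpha$
whenever $\alpha\in\acc(D)$ and $\alpha\leq\gamma$. Modulo locally
semi-constant functions, a family
$\langle\varphi_{\vec\gamma}:D\cap\gamma_0\to H\mid\vec\gamma\in[D]^n\rangle$
is
\begin{enumerate}
\item \emph{coherent} if $\sum_{i\leq n}(-1)^i\varphi_{\vec\beta^i}$ is
locally semi-constant on $D\cap\beta_0$ for each $\vec\beta\in[D]^{n+1}$;
\item \emph{trivial} if there are functions
$\psi_{\vec\beta}:D\cap\beta_0\to H$, for $\vec\beta\in[D]^{n-1}$, such that
$\varphi_{\vec\gamma}-\sum_{i<n}(-1)^i\psi_{\vec\gamma^i}$ is locally
semi-constant on $D\cap\gamma_0$ for each $\vec\gamma\in[D]^n$. When $n=1$,
the single function $\psi_\emptyset$ has domain $D$.
\end{enumerate}
No other modulus is used in this paper, so we usually leave it unmentioned.
\end{definition}

The \emph{coboundary} of a function $f:[A]^n\to H$ is the function on
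$[A]^{n+1}$ given by $df(\vec\beta)=\sum_{i\leq n}(-1)^if(\vec\beta^i)$.

\begin{lemma}[Cone identity]\label{lem:cone}
If $f:[A]^n\to H$ and $(\eta,\vec\beta)\in[A]^{n+2}$, then
\[
  df(\vec\beta)=\sum_{i\leq n}(-1)^i\,df(\eta,\vec\beta^i).
\]
\end{lemma}

\begin{proof}
The right-hand side equals
\[
  \sum_{i\leq n}(-1)^if(\vec\beta^i)
  -\sum_{i\leq n}\sum_{k<n}(-1)^{i+k}f(\eta,(\vec\beta^i)^k).
\]
For $k<i$ we have $(\vec\beta^i)^k=(\vec\beta^k)^{i-1}$, so the terms indexed
by $(i,k)$ and $(k,i-1)$ cancel, and the double sum is $0$.
\end{proof}

\section{Higher squares}\label{sec:squares}

We next describe the sequences along which we walk. They were introduced in
\cite{Ber24}, and the coherence condition comes from
\cite[Definition 3.1]{LM}.

\begin{definition}\label{def:C}
An \emph{$n$-$C$-sequence} on $D$ is a family
$\C=\langle C_\sigma\mid\sigma\in I(\C)\rangle$, with
$I(\C)\subseteq[D]^{\leq n}$, generated as follows. The empty tuple is in
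$I(\C)$, and $C_\emptyset=D$. The other members of $I(\C)$ are the tuples
$(\beta,\sigma)$ with $\sigma\in I(\C)$, $|\sigma|<n$ and
$\beta\in C_\sigma$. For each of these, $C_{\beta\sigma}$ is a closed cofinal
subset of $C_\sigma\cap\beta$.

Let $X(\C)=\bigcup\{\acc(C_\sigma)\mid\sigma\in I(\C),\ |\sigma|=n\}$. The
sequence $\C$ is \emph{coherent} if, for all $\alpha\in X(\C)$ and
$\sigma\in I(\C)$,
\begin{enumerate}[(C1)]
\item if $|\sigma|=n$ and $\alpha\in\acc(C_\sigma)$, then
$C_\sigma\cap\alpha=C_\alpha$;
\item if $\sigma$ begins with $\alpha$ and $\sup C_\sigma=\alpha$, then
$C_\sigma=C_\alpha$.
\end{enumerate}
\end{definition}

Here a cofinal subset of a set with a maximum must contain that maximum.
Observe that $I(\C)$ is closed under taking final segments and that, by
induction on $|\sigma|$, each $C_{\beta\sigma}$ is closed in $\beta$.

\begin{notation}\label{not:eta}
Given an $n$-$C$-sequence $\C$ on an ordinal $\lambda$ and a limit ordinal
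$\alpha<\lambda$, define an interval $A$ and ordinals $\eta_\xi$, for
$\xi<\alpha$, by
\[
\begin{array}{lll}
  A=[\alpha,\lambda), & \eta_\xi=\min(C_\alpha\setminus\xi)
     & \quad\text{if }\alpha\in X(\C),\\[2pt]
  A=(\alpha,\lambda), & \eta_\xi=\alpha
     & \quad\text{if }\alpha\notin X(\C).
\end{array}
\]
In both cases $\xi\leq\eta_\xi\leq\alpha$, and $\eta_\xi$ is smaller than
every member of $A$.
\end{notation}

The proof of Theorem~B uses the coherence of $\C$ only through the next lemma.

\begin{lemma}\label{lem:dichotomy}
In the setting of Notation \ref{not:eta}, suppose that $\C$ is coherent. Then
each $\vec\gamma\in I(\C)\cap[A]^n$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $\min(C_{\vec\gamma}\setminus\xi)=\eta_\xi$ for large $\xi<\alpha$;
\item $C_{\vec\gamma}\setminus\xi\subseteq A$ for large $\xi<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha\in X(\C)$. If $C_{\vec\gamma}\cap\alpha$ is bounded in
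$\alpha$, then (b) holds. If it is unbounded, then it equals $C_\alpha$, by
(C1) when $\gamma_0>\alpha$ and by (C2) when $\gamma_0=\alpha$, so (a) holds.

Suppose that $\alpha\notin X(\C)$. Then $\gamma_0>\alpha$ and
$\alpha\notin\acc(C_{\vec\gamma})$. As $C_{\vec\gamma}$ is closed in
$\gamma_0$, the set $C_{\vec\gamma}\cap\alpha$ is bounded in $\alpha$. Hence
(a) holds if $\alpha\in C_{\vec\gamma}$, and (b) holds otherwise.
\end{proof}

The rest of this section is needed only for Theorem~C. If $n>1$ and
$\delta\in D$, then the sets $C^\delta_\sigma=C_{\sigma\delta}$, for
$(\sigma,\delta)\in I(\C)$, form an $(n-1)$-$C$-sequence $\C^\delta$ on
$C_\delta$. If $\C$ is coherent, then so is $\C^\delta$. Indeed, each
$\alpha\in X(\C^\delta)$ lies in $X(\C)\cap\acc(C_\delta)$, so
$C^\delta_\alpha=C_\alpha$ by (C2), and both clauses are then inherited from
$\C$. The witnesses to the strongest square principle of
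\cite[Definition 3.5]{LM} are the following.

\begin{definition}\label{def:strong}
A coherent $n$-$C$-sequence $\C$ on $D$ is \emph{strongly nontrivial} if $D$
has regular uncountable order type and
\begin{enumerate}
\item when $n=1$, there is no club $E\subseteq D$ in $\sup D$ such that
$E\cap\alpha=C_\alpha$ for all $\alpha\in\acc(E)$;
\item when $n>1$, the $\delta\in D$ for which $\C^\delta$ is strongly
nontrivial form a stationary subset of $\sup D$.
\end{enumerate}
\end{definition}

\section{Higher walks}\label{sec:walks}

Fix an $n$-$C$-sequence $\C$ on an ordinal $\lambda$. We do not assume that it
is coherent until Subsection \ref{sub:coherence}.

\subsection{Preliminaries}
For $\vec\gamma\in[\lambda]^n$, let $\tau(\vec\gamma)$ be the longest final
segment of $\vec\gamma$ lying in $I(\C)$, and let $j(\vec\gamma)$ be the
position at which it starts. Every $1$-tuple is in $I(\C)$, so
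$j(\vec\gamma)<n$.

\begin{definition}\label{def:walk}
A \emph{node} is a tuple $(\xi,\vec\gamma)$ with $\vec\gamma\in[\lambda]^n$
and $\xi\leq\gamma_0$. Given a node, put $j=j(\vec\gamma)$ and
\[
  T(\xi,\vec\gamma)=
  \begin{cases}
    C_{\vec\gamma}\setminus\xi & \text{if } j=0,\\
    C_{\tau(\vec\gamma)}\setminus\gamma_{j-1} & \text{if } j>0.
  \end{cases}
\]
The node is \emph{terminal} if $T(\xi,\vec\gamma)=\emptyset$. Otherwise its
\emph{expansion} is
\[
  \vec\delta=(\gamma_0,\dots,\gamma_{j-1},\ \min T(\xi,\vec\gamma),\
  \gamma_j,\dots,\gamma_{n-1}),
\]
and its \emph{children} are the nodes $(\xi,\vec\delta^i)$ with $i\leq n$ and
$i\neq j$. The \emph{walk from $(\xi,\vec\gamma)$} is the tree obtained from
this node by repeatedly passing to children. The root has sign $+1$, and the
passage to the child $(\xi,\vec\delta^i)$ multiplies the sign by
$(-1)^{i+j+1}$.
\end{definition}

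If $j>0$, then $\gamma_{j-1}\notin C_{\tau(\vec\gamma)}$ by the maximality of
$\tau(\vec\gamma)$. So in all cases $\vec\delta$ is strictly increasing and
$\xi\leq\delta_0$, and the children are indeed nodes. The omitted face
$\vec\delta^j$ is $\vec\gamma$ itself.

The next fact is \cite[Theorem 5.4]{Ber24}; we include a proof.

\begin{lemma}\label{lem:finite}
Every walk is finite.
\end{lemma}

\begin{proof}
Define the \emph{rank} of $\vec\gamma\in[\lambda]^n$ by replacing each entry
that precedes $\tau(\vec\gamma)$ with $\lambda$. Ranks are well-ordered by
comparing them at the last coordinate where they differ. By K\H{o}nig's lemma
it suffices to show, in the notation of Definition \ref{def:walk}, that
$\vec\delta^i$ has smaller rank than $\vec\gamma$ when $i\neq j$.

If $i<j$, then $\vec\delta^i$ ends with
$(\delta_j,\tau(\vec\gamma))\in I(\C)$, and hence so does its rank, while the
rank of $\vec\gamma$ ends with $(\lambda,\tau(\vec\gamma))$. If $i>j$, let
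$\sigma=(\delta_{i+1},\dots,\delta_n)$. Then
$\delta_{i-1}\in C_{\delta_i\sigma}\subseteq C_\sigma$, so the rank of
$\vec\delta^i$ ends with $(\delta_{i-1},\sigma)$, while that of $\vec\gamma$
ends with $(\delta_i,\sigma)$.
\end{proof}

\begin{definition}\label{def:resh}
Let $\resh_n(\xi,\vec\gamma)\in\bigoplus_{[\lambda]^{n-1}}\Z$ be the signed
sum of the generators $\lfloor\vec\beta^0\rfloor$, taken over all occurrences
of nodes $(\xi,\vec\beta)$ in the walk from $(\xi,\vec\gamma)$. Equivalently,
$\resh_n(\xi,\vec\gamma)=\lfloor\vec\gamma^0\rfloor$ at a terminal node, and
\begin{equation}\label{eq:recursion}
  \resh_n(\xi,\vec\gamma)=\lfloor\vec\gamma^0\rfloor+
  \sum_{i\leq n,\ i\neq j}(-1)^{i+j+1}\resh_n(\xi,\vec\delta^i)
\end{equation}
at a node with expansion $\vec\delta$, where $j=j(\vec\gamma)$. The family
$\Phi(\resh_n)$ consists of the functions $\resh_n(\cdot,\vec\gamma)$, with
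domain $\gamma_0$, for $\vec\gamma\in[\lambda]^n$.
\end{definition}

\begin{remark}
These are the walks and the function of \cite[Definitions 4.2 and 4.13]{LM}.
There a child is indexed by the position $\ell$ deleted from the longer tuple
$(\xi,\vec\delta)$, and the sign changes by $(-1)^{j+\ell}$. Our index is
$i=\ell-1$, and $j$ has the same meaning in both places.
\end{remark}

\subsection{A single step}
For $\xi<\lambda$, let $d_\xi$ be the coboundary of the function
$\resh_n(\xi,\cdot)$ on $[\lambda\setminus\xi]^n$, so that
\[
  d_\xi(\vec\beta)=\sum_{i\leq n}(-1)^i\resh_n(\xi,\vec\beta^i)
  \qquad(\vec\beta\in[\lambda\setminus\xi]^{n+1}).
\]
The recursion \eqref{eq:recursion} tells us the value of $d_\xi$ at an
expansion. It also tells us the value at a strictly increasing terminal node,
because such a node is itself an expansion.

\begin{lemma}\label{lem:step}
Let $(\xi,\vec\gamma)$ be a node, and let $j=j(\vec\gamma)$.
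\begin{enumerate}
\item If $(\xi,\vec\gamma)$ has expansion $\vec\delta$, then
$d_\xi(\vec\delta)=(-1)^j\lfloor\vec\gamma^0\rfloor$.
\item If $\xi\leq\eta<\gamma_0$ and $(\eta,\vec\gamma)$ is terminal, then
$d_\xi(\eta,\vec\gamma)=(-1)^{j+1}\lfloor\vec\gamma^j\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply \eqref{eq:recursion} by $(-1)^j$, move the sum to the left,
and recall that $\vec\gamma=\vec\delta^j$.

For (2), write $\tau(\vec\gamma)=(\gamma_j,\sigma)$, and let $\nu$ be the
entry immediately preceding $\gamma_j$ in $(\eta,\vec\gamma)$. The hypothesis
says that $C_{\gamma_j\sigma}\setminus\nu=\emptyset$. Since
$C_{\gamma_j\sigma}$ is cofinal in $C_\sigma\cap\gamma_j$, it follows that
$C_\sigma\cap[\nu,\gamma_j)=\emptyset$. Thus $\nu\notin C_\sigma$ and
$\min(C_\sigma\setminus\nu)=\gamma_j$. The first of these facts shows that the
$n$-tuple $\vec\beta=(\eta,\vec\gamma^j)$ has $\tau(\vec\beta)=\sigma$ and
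$j(\vec\beta)=j+1$. The second then shows that the expansion of
$(\xi,\vec\beta)$ is $(\eta,\vec\gamma)$. As $\vec\beta^0=\vec\gamma^j$, we
conclude by applying (1) to $(\xi,\vec\beta)$.
\end{proof}

\subsection{Coherence}\label{sub:coherence}
We can now prove \eqref{eq:higher}.

\begin{lemma}\label{lem:main}
Suppose that $\C$ is coherent and $\alpha<\lambda$ is a limit ordinal, and let
$A$ and $\eta_\xi$ be as in Notation \ref{not:eta}. Then, for every
$\vec\gamma\in[A]^n$, the value $d_\xi(\eta_\xi,\vec\gamma)$ is constant for
large $\xi<\alpha$.
\end{lemma}

\begin{proof}
We argue by induction on the size of the walk from $(\alpha,\vec\gamma)$. Let
$j=j(\vec\gamma)$.

Suppose first that $j=0$ and that Lemma \ref{lem:dichotomy}(a) holds. Then,
for large $\xi<\alpha$, the expansion of $(\xi,\vec\gamma)$ is
$(\eta_\xi,\vec\gamma)$, and Lemma \ref{lem:step}(1) gives
$d_\xi(\eta_\xi,\vec\gamma)=\lfloor\vec\gamma^0\rfloor$.

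In every other case we have, for large $\xi<\alpha$,
\begin{equation}\label{eq:same}
  T(\xi,\vec\gamma)=T(\eta_\xi,\vec\gamma)=T(\alpha,\vec\gamma)\subseteq A.
\end{equation}
Indeed, if $j>0$, then all three sets are
$C_{\tau(\vec\gamma)}\setminus\gamma_{j-1}$, and $\gamma_{j-1}\in A$. If
$j=0$, then \eqref{eq:same} follows from Lemma \ref{lem:dichotomy}(b), since
$\xi\leq\eta_\xi\leq\alpha$ and $A\cap\alpha=\emptyset$.

If $T(\alpha,\vec\gamma)$ is empty, then $(\eta_\xi,\vec\gamma)$ is terminal
for large $\xi<\alpha$, and Lemma \ref{lem:step}(2) gives
$d_\xi(\eta_\xi,\vec\gamma)=(-1)^{j+1}\lfloor\vec\gamma^j\rfloor$.

Otherwise, let $\vec\delta$ be the expansion of $(\alpha,\vec\gamma)$. By
\eqref{eq:same}, it lies in $[A]^{n+1}$ and is also the expansion of
$(\xi,\vec\gamma)$ for large $\xi<\alpha$. For such $\xi$, Lemmas
\ref{lem:step}(1) and \ref{lem:cone} give
\[
  (-1)^j\lfloor\vec\gamma^0\rfloor=d_\xi(\vec\delta)
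  =\sum_{i\leq n}(-1)^id_\xi(\eta_\xi,\vec\delta^i).
\]
For $i\neq j$, the node $(\alpha,\vec\delta^i)$ is a child of
$(\alpha,\vec\gamma)$, so the $i^{\mathrm{th}}$ summand is constant for large
$\xi<\alpha$ by the inductive hypothesis. Hence so is the remaining summand,
which is $(-1)^jd_\xi(\eta_\xi,\vec\gamma)$.
\end{proof}

This yields Theorem~B.

\begin{theorem}\label{thm:coherent}
If $\C$ is coherent, then $\Phi(\resh_n)$ is coherent.
\end{theorem}

\begin{proof}
Fix $\vec\beta\in[\lambda]^{n+1}$ and a limit ordinal $\alpha\leq\beta_0$, and
let $A$ and $\eta_\xi$ be as in Notation \ref{not:eta}. If $\beta_0\in A$,
then Lemma \ref{lem:cone} gives
\[
  d_\xi(\vec\beta)=\sum_{i\leq n}(-1)^id_\xi(\eta_\xi,\vec\beta^i)
\]
for all $\xi<\alpha$. If $\beta_0\notin A$, then $\beta_0=\alpha=\eta_\xi$ and
$\vec\beta^0\in[A]^n$, so $d_\xi(\vec\beta)=d_\xi(\eta_\xi,\vec\beta^0)$.
Either way, $d_\xi(\vec\beta)$ is constant for large $\xi<\alpha$ by Lemma
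\ref{lem:main}.
\end{proof}

Bergfalk's $\rho_2^n$ is the composition of $\resh_n$ with the homomorphism
that sends every generator to $1$. Its fibers therefore form a coherent family
under the same hypothesis.

\section{Nontriviality}\label{sec:nontriv}

As in \cite[\S5]{LM}, we lower the dimension by keeping only the generators
that end in a given ordinal. A superscript on $\resh$ names the sequence used
for walking.

\begin{lemma}\label{lem:project}
Let $\C$ be an $n$-$C$-sequence on $\lambda$, with $n>1$, and let
$\delta<\lambda$. Let
$\pi:\bigoplus_{[\lambda]^{n-1}}\Z\to\bigoplus_{[C_\delta]^{n-2}}\Z$ be the
homomorphism that sends $\lfloor\vec\beta,\delta\rfloor$ to
$\lfloor\vec\beta\rfloor$ for $\vec\beta\in[C_\delta]^{n-2}$ and sends all
other generators to $0$. Then every node $(\xi,\vec\gamma)$ of $\C^\delta$
satisfies
\[
  \pi\bigl(\resh_n^{\C}(\xi,\vec\gamma,\delta)\bigr)
  =\resh_{n-1}^{\C^\delta}(\xi,\vec\gamma).
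\]
\end{lemma}

\begin{proof}
We use induction on the size of the $\C^\delta$-walk from $(\xi,\vec\gamma)$.
This node and the node $(\xi,\vec\gamma,\delta)$ of $\C$ have the same $j$ and
the same $T$, and
$\pi\lfloor\vec\gamma^0,\delta\rfloor=\lfloor\vec\gamma^0\rfloor$. This
settles the case in which they are terminal. Otherwise, the children of
$(\xi,\vec\gamma,\delta)$ are those of $(\xi,\vec\gamma)$, with $\delta$
appended and with the same signs, together with one child from which $\delta$
has been deleted. The walk from that last child involves only ordinals below
$\delta$, so $\pi$ sends its contribution to $0$. Now apply $\pi$ to
\eqref{eq:recursion} and use the inductive hypothesis.
\end{proof}

We finish with Theorem~C.

\begin{theorem}
If $\C$ is a strongly nontrivial coherent $n$-$C$-sequence on $D$, then
$\Phi(\resh_n^{\C})$ is nontrivial.
\end{theorem}

\begin{proof}
We use induction on $n$, and we may take $D$ to be a regular uncountable
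cardinal $\lambda$. Assume that
$\langle\psi_{\vec\beta}\mid\vec\beta\in[\lambda]^{n-1}\rangle$ witnesses that
$\Phi(\resh_n^{\C})$ is trivial.

Let $n=1$. Then $\resh_1(\xi,\gamma)\in\Z$ is the number of nodes in the walk
from $(\xi,\gamma)$, so
$C_\gamma=\{\xi<\gamma\mid\resh_1(\xi,\gamma)=2\}$. By Fodor's lemma there are
a stationary set $S\subseteq\lambda$ of limit ordinals, an ordinal
$\nu<\min S$ and an integer $k$ such that
$\resh_1(\xi,\gamma)=\psi_\emptyset(\xi)+k$ whenever $\gamma\in S$ and
$\nu<\xi<\gamma$. For $\beta<\gamma$ in $S$, the clubs $C_\beta$ and
$C_\gamma$ therefore agree on the interval $(\nu,\beta)$. Hence
$\beta\in\acc(C_\gamma)$, and $C_\beta=C_\gamma\cap\beta$ by (C1). It follows
that $E=\bigcup_{\gamma\in S}C_\gamma$ is a club with $E\cap\gamma=C_\gamma$
for all $\gamma\in S$. By (C1) again, $E\cap\alpha=C_\alpha$ for all
$\alpha\in\acc(E)$, contrary to Definition \ref{def:strong}(1).

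Let $n>1$. Since $\lambda$ is regular and uncountable, there are club many
$\delta<\lambda$ such that, for each $\vec\gamma\in[\delta]^{n-1}$, all values
of $\psi_{\vec\gamma}$ lie in $\bigoplus_{[\delta]^{n-1}}\Z$. Choose such a
$\delta$ with $\C^\delta$ strongly nontrivial, and let $\pi$ be as in Lemma
\ref{lem:project}. For $\vec\gamma\in[C_\delta]^{n-1}$, the function
\[
  \resh_n^{\C}(\cdot,\vec\gamma,\delta)
  -\sum_{i<n-1}(-1)^i\psi_{\vec\gamma^i\delta}-(-1)^{n-1}\psi_{\vec\gamma}
\]
is locally semi-constant on $\gamma_0$. Apply $\pi$, which annihilates the
last term, and restrict to $C_\delta$. By Lemma \ref{lem:project}, we find
that
\[
  \resh_{n-1}^{\C^\delta}(\cdot,\vec\gamma)
  -\sum_{i<n-1}(-1)^i\,\pi\circ\psi_{\vec\gamma^i\delta}
\]
is locally semi-constant on $C_\delta\cap\gamma_0$. Thus the restrictions to
$C_\delta$ of the functions $\pi\circ\psi_{\vec\beta\delta}$, for
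$\vec\beta\in[C_\delta]^{n-2}$, witness that
$\Phi(\resh_{n-1}^{\C^\delta})$ is trivial. This contradicts the inductive
hypothesis.
\end{proof}

\end{document}
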